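\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\calL}{\mathcal L}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mode}[1]{\lVert #1\rVert_{E,\nu}}
\DeclareMathOperator{\Real}{Re}

\title[Sharp Strichartz estimates on Schwarzschild]
{Sharp Strichartz estimates for the wave equation on the Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

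\begin{document}
\begin{abstract}
Let \(\Box\) be the wave operator of the Schwarzschild black hole. We prove
the global homogeneous and inhomogeneous Strichartz estimates for \(\Box\),
without loss, for all sharp pairs
\[
 \frac1p+\frac1q=\frac12,\qquad 2<p\le\infty.
\]
The pairs with \(1/p+1/q<1/2\) were obtained by Marzuola, Metcalfe, Tataru
and Tohaneanu. We separate variables near the photon sphere and write the
non-glancing modes in Liouville--Green form. A van der Corput estimate and a
\(TT^*\) argument then couple the dyadic distances to the photon sphere.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The exterior \(r>2M\) of a Schwarzschild black hole of mass \(M>0\) carries
the metric
\[
 -D\dd t^2+D^{-1}\dd r^2+r^2\dd\omega^2,
 \qquad D=1-\frac{2M}r,\quad \omega\in\Sph .
\]
We use the coordinates of \cite{MMTT}. Let \(r^*\) be a primitive of \(1/D\)
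and put \(\tilde t=t+r^*-\mu(r)\). Here \(\mu\in C^\infty(0,\infty)\) equals
\(r^*\) for \(r\ge5M/2\) and is chosen so that the level sets of \(\tilde t\)
are spacelike. In the coordinates \((\tilde t,r,\omega)\) the metric is
smooth across the horizon, and \(\tilde t=t\) for \(r\ge5M/2\). Fix
\(0<r_0<2M\) and set
\[
 \Sigma=\{r\omega\in\R^3:r\ge r_0\},\qquad \calM=[0,\infty)\times\Sigma .
\]
Write \(\Box\) for the wave operator, \(\nabla\) for the gradient in
\((\tilde t,r\omega)\in\R^{1+3}\), and
\(\calE[u](s)=\norm{\nabla u(s)}_{L^2(\Sigma)}^2\) for the energy.

Free waves in Minkowski space satisfy the Strichartz estimates
\begin{equation}\label{eq:flat}
 \norm{\nabla u}_{L^p\dot W^{-\rho,q}}\lesssim\norm{\nabla u(0)}_{L^2},
 \qquad \frac1p+\frac1q\le\frac12,\quad \rho=\frac32-\frac1p-\frac3q,
\end{equation}
for \(2<p\le\infty\) and \(q<\infty\); see \cite{KeelTao} and its references.
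A pair is called \emph{sharp} if \(1/p+1/q=1/2\), and then \(\rho=2/p\). The
sharp estimates imply all the others by Sobolev embedding. The pair
\(p=q=4\) is the one in Strichartz's original theorem.

On Schwarzschild, null geodesics are trapped on the photon sphere \(r=3M\).
Integrated local energy decay holds by the work of Blue--Soffer
\cite{BlueSoffer}, Blue--Sterbenz \cite{BlueSterbenz}, Dafermos--Rodnianski
\cite{DR,DRlect} and Marzuola--Metcalfe--Tataru--Tohaneanu \cite{MMTT}, but
it must degenerate at \(r=3M\) \cite{Sbierski}. In \cite{MMTT} the
degeneration was reduced to a logarithm by a WKB analysis of the radial
equation, and the global Strichartz estimates were proved for all
\emph{nonsharp} pairs. Tohaneanu \cite{Tohaneanu} extended that theorem to
slowly rotating Kerr spacetimes. To our knowledge, the sharp pairs with
\(p<\infty\) have remained open.

For the Schr\"odinger equation, Burq--Guillarmou--Hassell \cite{BGH} showed
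that a hyperbolic trapped set satisfying a pressure condition causes no loss
in the Strichartz estimates. The photon sphere is not of this kind. The flow
is hyperbolic only in the radial direction, and the trapped rays refocus at
antipodal points again and again.

\subsection{Main result}
From now on \(q\) is determined by \(1/p+1/q=1/2\), and \(\rho=2/p\). Put
\[
 \norm u_{S_p}=\norm{\nabla u}_{L^p([0,\infty);\dot W^{-\rho,q}(\Sigma))},
 \qquad
 \norm F_{N_p}=\norm F_{L^{p'}([0,\infty);\dot W^{\rho,q'}(\Sigma))},
\]
where the spaces on \(\Sigma\) consist of restrictions from \(\R^3\).

\begin{theorem}\label{thm:main}
Let \(2<p,\tilde p\le\infty\). If \(\Box u=F\) in \(\calM\), with \(F\) and
the Cauchy data smooth and compactly supported, then
\begin{equation}\label{eq:main}
 \norm u_{S_p}\le C\bigl(\calE[u](0)^{1/2}+\norm F_{N_{\tilde p}}\bigr).
\end{equation}
The constant does not depend on \(u\) or \(F\).
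\end{theorem}

Thus every estimate in \eqref{eq:flat} holds on Schwarzschild, together with
its inhomogeneous versions. The Kerr case is not treated here.

The new part of the proof is an estimate near the photon sphere. Let
\(\T=\R/4\mathbb Z\), \(Y=\T\times\Sph\) and
\(\Lambda=(-\Delta_{\Sph}+1/4)^{1/2}\). Let \(0<x_0\le1\), and consider
\begin{equation}\label{eq:model}
 \calL=\partial_t^2-\partial_x^2+V(x)\Lambda^2+V_1(x),
\end{equation}
where \(V>0\) and \(V_1\) are smooth on \(\T\), and
\begin{equation}\label{eq:barrier}
 V(0)=1,\qquad -xV'(x)\approx x^2\quad(|x|\le x_0).
\end{equation}
For a time interval \(I\) define
\[
 \norm v_{X_p(I)}=\norm v_{L^p(I;W^{1-\rho,q}(Y))}
 +\norm{\partial_tv}_{L^p(I;W^{-\rho,q}(Y))},\qquad X_p=X_p(\R).
\]

\begin{theorem}\label{thm:local}
Let \(2<p<\infty\). Suppose that \(w\) and \(\calL w\) belong to
\(L^2(\R\times Y)\), that \(w\) is supported in \(|x|\le x_0\), and that
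\(\calL w=0\) for \(|x|<x_0/2\). Then
\[
 \norm w_{X_p}\lesssim\norm{\calL w}_{L^2(\R\times Y)}+\norm w_{L^2(\R\times Y)}.
\]
\end{theorem}

Only \eqref{eq:barrier} is assumed. The theorem therefore applies to any
nondegenerate unstable photon sphere of a static spherically symmetric
spacetime.

At frequency \(\lambda\), a wave can spend unit time in each of the shells
\(|x|\approx\delta\), where \(\delta\) is dyadic and
\(\lambda^{-1/2}\lesssim\delta\lesssim1\). The Strichartz estimate holds on
each shell separately. Adding these estimates costs a power of
\(\log\lambda\), and this is the loss that we remove.

\subsection{Outline of the proof}
The method is adapted from Xie--Zhang \cite{XZ}, who removed the logarithm
from the endpoint eigenfunction estimate for the planar Hermite operator.
They attach a turning scale to each angular mode and use a Liouville--Green
representation beyond that scale. They then couple the radial scales by the
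van der Corput estimate and \(TT^*\). We follow this scheme, with the photon
sphere in place of the turning circle.

A mode with time frequency \(E\) and angular frequency \(\nu\) has the turning
scale \(\sigma\) defined in \eqref{eq:sigma}. It spends bounded time in
\(|x|\lesssim\sigma\), so this region is controlled by unit-time estimates
and orthogonality. The same holds for the Liouville--Green errors. The
logarithm comes entirely from the leading terms in the non-glancing region
\(|x|\gg\sigma\).

For these terms we show that shells \(\delta'\ll\delta\) interact weakly. At
fixed \(E\) the interaction is an exponential sum in \(\nu\), and van der
Corput's estimate gains \((\delta'/\delta)^{1/2}\). There is an obstacle that
has no counterpart in \cite{XZ}. Refocusing on \(\Sph\) makes the kernel too
large near the diagonal and the antipodal set. We decompose it according to
the distance \(\eta\) from these sets, in the manner of Sogge \cite{Sogge}.
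The \(L^\infty\) bound loses \(\eta^{-1/2}\), while almost orthogonality of
the \emph{radial} functions gains \(\eta\) in \(L^2\). This gives decay for
\(p=q=4\), and interpolation carries it to the other sharp pairs.

\subsection{Organization of the paper}
Section~\ref{sec:known} states the results that we quote. We separate
variables in Section~\ref{sec:modes} and study the radial equation in
Section~\ref{sec:radial}. The interaction of two shells is estimated in
Section~\ref{sec:sum}. Sections~\ref{sec:ng} and \ref{sec:rest} deal with the
non-glancing part and the remainder, and complete the proof of
Theorem~\ref{thm:local}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\subsection{Notation}
We write \(A\lesssim B\) for \(A\le CB\), and \(A\approx B\) for a two-sided
bound. Constants may depend on the exponents and the geometry, but never on
\(E,\nu,\lambda,\delta,\delta'\) or \(\eta\). The norm \(\norm\cdot\) without
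a subscript is that of \(L^2(\mathrm dx)\). On \(Y\) we use the product measure.

\section{Local energy and Strichartz estimates}\label{sec:known}

For a time interval \(I\) and a compact interval \(K\) of radii, let
\[
 \norm u_{LE(I\times K)}^2
 =\int_I\int_{r\in K}\int_{\Sph}\bigl((r-3M)^2|\nabla u|^2+|u|^2\bigr)
 \dd\omega\dd r\dd\tilde t .
\]
We use four known results.

\smallskip\noindent
(A) \emph{Local energy decay up to the horizon} \cite{MMTT}. If \(\Box u=F\)
in \(\calM\) and \(F\) is supported in \(r\le2.9M\), then for
\(K\subset[r_0,\infty)\)
\[
 \sup_{s\ge0}\calE[u](s)+\norm u_{LE([0,\infty)\times K)}^2
 \lesssim_K\calE[u](0)+\norm F_{L^2(\calM)}^2 .
\]

\smallskip\noindent
(B) \emph{Local energy decay in the exterior}
\cite{BlueSterbenz,DRlect,MMTT}. Solutions of \(\Box u=0\) in
\(\{t\in\R,\ r>2M\}\) conserve
\[
 \calE_0[u]=\int_{r>2M}\bigl(D^{-1}|\partial_tu|^2+D|\partial_ru|^2
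 +r^{-2}|\nabla_\omega u|^2\bigr)r^2\dd r\dd\omega,
\]
and \(\norm u_{LE(\R\times K)}^2\lesssim_K\calE_0[u]\) for
\(K\subset[5M/2,\infty)\).

\smallskip\noindent
(C) \emph{Strichartz estimates near infinity} \cite{MT}. There is \(R>4M\)
such that, if \(v\) is supported in \(r\ge R\) and \(\Box v\) is supported in
\(R\le r\le2R\), then
\[
 \norm v_{S_p}\lesssim\calE[v](0)^{1/2}+\norm{\Box v}_{L^2(\calM)},
 \qquad 2<p\le\infty .
\]
This is the Metcalfe--Tataru theorem on small asymptotically flat
perturbations of the flat wave operator, applied to \(D\Box\) for large \(r\).

\smallskip\noindent
(D) \emph{Strichartz estimates on bounded time intervals}
\cite{Kapitanski,MSS}. Let \(Y\) be any closed three-manifold. Let \(L\) be
the wave operator of a smooth Lorentzian metric on \(\R\times Y\) with
spacelike slices, plus smooth lower order terms, all independent of time. If
\(|I|\le2\), \(s\in I\) and \(2<p,\tilde p\le\infty\), then
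\[
 \norm v_{X_p(I)}\lesssim\norm{v(s)}_{H^1}+\norm{\partial_tv(s)}_{L^2}
 +\norm{Lv}_{L^{\tilde p'}(I;W^{2/\tilde p,\tilde q'})} .
\]

\smallskip
In (D), take \(\tilde p=\infty\), average over \(s\), and sum the squares
over unit intervals. Since \(p\ge2\), this gives
\begin{equation}\label{eq:summed}
 \norm v_{X_p(I)}\lesssim\norm v_{H^1(I\times Y)}+\norm{Lv}_{L^2(I\times Y)}
 \qquad\text{for }I=\R\text{ or }I=[0,\infty).
\end{equation}
Both (D) and \eqref{eq:summed} apply to functions on \(\calM\) supported in a
bounded range of \(r\). To see this, extend the metric, the data and the
source past \(r=r_0\) on each unit interval. The solution in \(r\ge r_0\) is
unchanged, because \(r\) decreases along future causal curves inside the
black hole.

We also need Littlewood--Paley theory on the sphere \cite{BGT,SeegerSogge}.
Fix \(\beta\in C_c^\infty((1/2,2))\), real valued, with
\(\sum_\lambda\beta(\nu/\lambda)=1\) for \(\nu\ge1\), where
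\(\lambda=1,2,4,\dots\). Let \(\Theta_\lambda=\tilde\beta(\Lambda/\lambda)\),
where \(\tilde\beta\in C_c^\infty((1/4,4))\) equals one on \([1/2,2]\). The
operators \(\Theta_\lambda\) are uniformly bounded on \(L^s(\Sph)\) for
\(1\le s\le\infty\). If \(2<p<\infty\) and \(v_\lambda\) is a function on
\(Y=\T\times\Sph\) with \(\Lambda\)-spectrum in \([\lambda/2,2\lambda]\), then
\begin{equation}\label{eq:LP}
 \norm{v_\lambda}_{L^q}\lesssim\lambda^{\rho-1}\norm{v_\lambda}_{W^{1-\rho,q}},
 \qquad
 \Bigl\lVert\sum_\lambda v_\lambda\Bigr\rVert_{W^{-\rho,q}}^2
 \lesssim\sum_\lambda\lambda^{-2\rho}\norm{v_\lambda}_{L^q}^2 .
\end{equation}
These follow from the corresponding inequalities on \(\Sph\), the embedding
\(W^{s,a}(Y)\subset L^a(\T;W^{s,a}(\Sph))\) for \(s\ge0\), \(1<a<\infty\),
and its dual.

\section{Separation of variables}\label{sec:modes}

The eigenvalues of \(\Lambda\) are \(\nu=\ell+1/2\), \(\ell=0,1,\dots\). Let
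\(\calH_\nu\subset L^2(\Sph)\) be the eigenspace, with norm \(|\cdot|\), and
let \(\Pi_\nu\) be the projection onto it. Put
\(\hat v(E)=(2\pi)^{-1/2}\int e^{itE}v(t)\dd t\). We call \((E,\nu)\) a
\emph{mode}.

Let \(w\) be as in Theorem~\ref{thm:local}, and set
\[
 y=\Pi_\nu\hat w(E),\qquad g=\Pi_\nu\widehat{\calL w}(E).
\]
For almost every \(E\) and all \(\nu\), the function \(y\) belongs to
\(H^2(\R;\calH_\nu)\) and vanishes for \(|x|\ge x_0\). Also \(g\) vanishes
for \(|x|<x_0/2\), and
\begin{equation}\label{eq:ode}
 y''+Qy=V_1y-g,\qquad Q=E^2-\nu^2V=(E^2-\nu^2)+\nu^2(1-V).
\end{equation}
By \eqref{eq:barrier}, we have \(1-V\approx x^2\) and
\(xQ'\approx\nu^2x^2\) for \(|x|\le x_0\). Define
\[
 \mode z=(\nu+|E|)\norm z+\norm{z'}+\norm{z''+Qz}.
\]
If \(v\) is supported in \(|x|\le x_0\), then \eqref{eq:summed} and
Plancherel's theorem give
\begin{equation}\label{eq:mode-strichartz}
 \norm v_{X_p}^2\lesssim\sum_\nu\int\mode{\Pi_\nu\hat v(E)}^2\dd E .
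\end{equation}

The \emph{turning scale} of a mode is
\begin{equation}\label{eq:sigma}
 \sigma(E,\nu)=\biggl(\frac{1+\bigl||E|-\nu\bigr|}{1+|E|}\biggr)^{1/2}.
\end{equation}
Put \(\delta_0=x_0/4\). The letters \(\delta,\delta'\) always denote numbers
of the form \(2^{-j}\delta_0\) with \(j\ge0\). For a large constant \(C_0\),
let
\[
 \Omega_\delta=\{(E,\nu):C_0\,\sigma(E,\nu)\le\delta\}.
\]
Here we allow any real \(\nu\ge1/2\). These sets increase with \(\delta\),
and for fixed \(E\) each of them is an interval in \(\nu\). On
\(\Omega_\delta\),
\begin{equation}\label{eq:Omega}
 |E|\approx\nu,\qquad \nu\delta^2\gtrsim1,\qquad
 \bigl||E|-\nu\bigr|\lesssim C_0^{-2}\nu\delta^2,
\end{equation}
with absolute constants. We fix \(C_0\) so large that \(Q\approx\nu^2x^2\)
whenever \((E,\nu)\in\Omega_\delta\) and \(\delta/2\le|x|\le x_0\). In this
range \(k=Q^{1/2}\) satisfies
\begin{equation}\label{eq:k}
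 k\approx\nu|x|,\qquad |\partial_x^jk|\lesssim\nu|x|^{1-j}\quad(j\le4).
\end{equation}
For \((E,\nu)\in\Omega_{\delta_0}\), let \(\delta_*\) be the smallest
\(\delta\) with \((E,\nu)\in\Omega_\delta\). Then \(\delta_*\approx\sigma\).

Finally, fix an even \(\vartheta\in C_c^\infty((-2,2))\) equal to one on
\([-1,1]\), and set
\(\varphi(x)=\one_{x>0}\,(\vartheta(x)-\vartheta(2x))\). Then \(\varphi\) is
supported in \([1/2,2]\). The reflection \(x\mapsto-x\) preserves
\eqref{eq:barrier}, so the constructions below for \(x>0\) apply equally to
\(x<0\).

\section{Estimates for the radial equation}\label{sec:radial}

We first describe a mode beyond its turning scale. We then prove a bound that
will control it below that scale.

\subsection{The Liouville--Green representation}
For \((E,\nu)\in\Omega_{\delta_0}\) and \(\delta_*/2\le x\le x_0\), put
\[
 e(x)=e(x;E,\nu)=(\nu k(x))^{-1/2}\exp\Bigl(i\int_{\delta_0}^xk(s)\dd s\Bigr).
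\]
This is the classical approximate solution \cite[Chapter~6]{Olver}. By
\eqref{eq:k} and \(\nu x^2\gtrsim1\),
\begin{equation}\label{eq:e}
 \nu|e|+x^{-1}|e'|\lesssim x^{-1/2},\qquad
 e''+Qe=Je,\qquad J=k^{1/2}(k^{-1/2})''=O(x^{-2}).
\end{equation}

\begin{lemma}\label{lem:LG}
Let \((E,\nu)\in\Omega_{\delta_0}\). There are \(d_\pm\in\calH_\nu\) with
\(|d_\pm|\lesssim\norm g\) such that \(y_0=d_+e+d_-\bar e\) has the following
properties. For \(\delta_*/2\le x\le x_0\),
\begin{equation}\label{eq:LG-size}
 \nu|y|+x^{-1}|y'|\lesssim x^{-1/2}\norm g .
\end{equation}
For \(\delta_*/2\le x\le2\delta_0\),
\begin{equation}\label{eq:LG-error}
 \nu|y-y_0|+x^{-1}|y'-y_0'|+|y_0''+Qy_0|
 \lesssim(\nu x^2)^{-1}x^{-1/2}\norm g .
\end{equation}
\end{lemma}

\begin{proof}
Since \(e\bar e'-e'\bar e=-2i/\nu\), we can define \(c=(c_+,c_-)\) by
\[
 y=c_+e+c_-\bar e,\qquad y'=c_+e'+c_-\bar e'.
\]
Differentiating, and using \eqref{eq:ode} and \eqref{eq:e}, we find
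\[
 c_+'=\frac\nu{2i}\,\bar e\,\bigl((V_1-J)y-g\bigr),\qquad
 c_-'=-\frac\nu{2i}\,e\,\bigl((V_1-J)y-g\bigr).
\]
Therefore
\[
 |c'|\lesssim(\nu x^3)^{-1}|c|+x^{-1/2}|g| .
\]
The integral of \((\nu x^3)^{-1}\) over \(x\ge\delta_*/2\) is bounded, by
\eqref{eq:Omega}. Moreover \(c(x_0)=0\), and \(g\) is supported in
\(|x|\ge x_0/2\). Gronwall's inequality gives \(|c|\lesssim\norm g\), which
proves \eqref{eq:LG-size}.

Take \(d_\pm=c_\pm(2\delta_0)\). Since \(g=0\) on \((0,2\delta_0)\), one more
integration gives \(|c_\pm(x)-d_\pm|\lesssim(\nu x^2)^{-1}\norm g\) for
\(x\le2\delta_0\). Together with \eqref{eq:e}, this proves
\eqref{eq:LG-error}.
\end{proof}

\subsection{A virial estimate}
The next lemma holds for every mode. Put \(Q_*=\nu+|E^2-\nu^2|\).

\begin{lemma}\label{lem:virial}
If \(z\in H^2(\R;\calH_\nu)\) is supported in \([-b,b]\), where \(b\le x_0\),
then
\[
 \norm{z'}+Q_*^{1/2}\norm z\lesssim(b+Q_*^{-1/2})\norm{z''+Qz}.
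\]
\end{lemma}

\begin{proof}
Let \(H=z''+Qz\). Then
\[
 \bigl(x|z'|^2+xQ|z|^2+\Real\langle z',z\rangle\bigr)'
 =2|z'|^2+xQ'|z|^2+\Real\langle H,2xz'+z\rangle .
\]
Integration over \(\R\) yields
\[
 \norm{z'}^2+\nu^2\norm{xz}^2\lesssim\norm H\bigl(b\norm{z'}+\norm z\bigr).
\]
Next, \(\nu\norm z^2\le2\nu\norm{xz}\norm{z'}\). Pairing \(H\) with \(z\) gives
\[
 |E^2-\nu^2|\norm z^2\lesssim\norm{z'}^2+\nu^2\norm{xz}^2+\norm H\norm z .
\]
Hence
\(\norm{z'}^2+Q_*\norm z^2\lesssim\norm H(b\norm{z'}+\norm z)\), and the
lemma follows.
\end{proof}

\section{An exponential-sum estimate on the sphere}\label{sec:sum}

In this section \(E\) and \(\lambda\) are fixed. We write
\(e_\nu(x)=e(x;E,\nu)\), and similarly \(k_\nu\). Let
\[
 \Gamma_\delta=\{\nu\in\mathbb Z+\tfrac12:
 \lambda/2\le\nu\le2\lambda,\ (E,\nu)\in\Omega_\delta\}.
\]
This is a set of consecutive half-integers. If it is not empty, then
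\eqref{eq:Omega} gives
\begin{equation}\label{eq:Gamma}
 |E|\approx\lambda,\qquad\lambda\delta^2\gtrsim1,\qquad
 \#\Gamma_\delta\lesssim\lambda\delta^2 .
\end{equation}
Define \(B_\delta(E):L^2(\Sph)\to L^2(Y)\) by
\[
 B_\delta(E)h=\varphi(x/\delta)\sum_{\nu\in\Gamma_\delta}
 \beta(\nu/\lambda)\,e_\nu(x)\,\Pi_\nu h .
\]

We use the van der Corput estimate \cite[Theorem~2.2]{GK} combined with
summation by parts, as in \cite[Lemma~5.1]{XZ}. Suppose that \(\Gamma\)
consists of consecutive half-integers, and that \(\psi\) is a real \(C^2\)
function on its convex hull with \(|\psi''|\approx\kappa>0\). Then
\begin{equation}\label{eq:vdc}
 \Bigl|\sum_{\nu\in\Gamma}a(\nu)e^{i\psi(\nu)}\Bigr|
 \lesssim\bigl(\kappa^{1/2}\#\Gamma+\kappa^{-1/2}\bigr)
 \Bigl(\sup_\Gamma|a|+\operatorname{Var}_\Gamma a\Bigr),
\end{equation}
where \(\operatorname{Var}_\Gamma a\) is the total variation of \(a\) along
\(\Gamma\).

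The kernel of \(\Pi_\nu\) is \((\nu/2\pi)P_\ell(\omega\cdot\omega')\), where
\(P_\ell\) is the Legendre polynomial and \(\nu=\ell+1/2\). We recall its
standard asymptotic form.

\begin{lemma}\label{lem:legendre}
For \(0\le\gamma\le\pi/2\), one has
\(P_\ell(\cos\gamma)=\sum_\pm e^{\pm i\nu\gamma}b_\pm(\nu,\gamma)\). The
functions \(b_\pm\) are smooth in real \(\nu>0\), and
\[
 |b_\pm|+\nu|\partial_\nu b_\pm|\lesssim(1+\nu\gamma)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The Dirichlet--Mehler formula \cite[\S4.8]{Szego} reads
\[
 P_\ell(\cos\gamma)=\frac1\pi\int_{-\gamma}^\gamma
 \frac{e^{i\nu s}\dd s}{(2\cos s-2\cos\gamma)^{1/2}}
 =\int_{-1}^1e^{i\nu\gamma\tau}\frac{h(\gamma,\tau)}{(1-\tau^2)^{1/2}}\dd\tau,
\]
where \(h\) is smooth on \([0,\pi/2]\times[-1,1]\). Separate the endpoints
\(\tau=\pm1\) by a partition of unity and factor out \(e^{\pm i\nu\gamma}\).
What remains is an integral
\[
 \int_0^2e^{\mp i\nu\gamma s}s^{-1/2}h_\pm(\gamma,s)\dd s,
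\]
with \(h_\pm\) smooth and zero near \(s=2\). It is
\(O((1+\nu\gamma)^{-1/2})\). An integration by parts shows that
\(\nu\partial_\nu\) maps it to an integral of the same form.
\end{proof}

\begin{lemma}[Almost orthogonality of the radial functions]\label{lem:bessel}
For all complex numbers \(a_\nu\),
\[
 \Bigl\lVert\varphi(x/\delta)\sum_{\nu\in\Gamma_\delta}a_\nu e_\nu\Bigr\rVert^2
 \lesssim\lambda^{-2}\sum_\nu|a_\nu|^2 .
\]
\end{lemma}

\begin{proof}
Let \(\nu,\mu\in\Gamma_\delta\). The amplitude in
\(\int\varphi(x/\delta)^2e_\nu\bar e_\mu\dd x\) has \(j\)-th derivative
\(O(\lambda^{-2}\delta^{-1-j})\) for \(j\le2\). The derivative of the phase is
\[
 k_\nu-k_\mu=\frac{(\mu^2-\nu^2)V}{k_\nu+k_\mu}.
\]
By \eqref{eq:k}, its absolute value is comparable to \(|\mu-\nu|/\delta\), and
its \(j\)-th derivative is \(O(|\mu-\nu|\delta^{-1-j})\). Two integrations by
parts bound the integral by \(C\lambda^{-2}(1+|\mu-\nu|)^{-2}\). Now apply
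Schur's test.
\end{proof}

\begin{proposition}\label{prop:interaction}
If \(\delta'\le\delta/8\), then
\[
 \norm{B_\delta(E)B_{\delta'}(E)^*}_{L^{4/3}(Y)\to L^4(Y)}
 \lesssim\lambda^{-3/2}(\delta'/\delta)^{1/4}.
\]
\end{proposition}

\begin{proof}
Put \(A=B_\delta(E)B_{\delta'}(E)^*\) and \(\Gamma=\Gamma_{\delta'}\). Note that
\(\Gamma\subset\Gamma_\delta\). We may assume that \(\Gamma\) is not empty.
The kernel of \(A\) is
\[
 \mathcal K=\frac{\varphi(x/\delta)\varphi(x'/\delta')}{2\pi}
 \sum_{\nu\in\Gamma}
 \frac{\beta(\nu/\lambda)^2\,e^{i\Phi(\nu)}}{(k_\nu(x)k_\nu(x'))^{1/2}}\,
 P_\ell(\omega\cdot\omega'),
 \qquad \Phi(\nu)=\int_{x'}^xk_\nu(s)\dd s .
\]
Let \(\gamma\in[0,\pi/2]\) be the distance from \(\omega'\) to the nearer of
the points \(\pm\omega\). For \(\eta=2^j/\lambda\le2\) with \(j\ge1\), let
\(\chi_\eta\) be the indicator of \(\{\eta/2<\gamma\le\eta\}\). For
\(\eta=1/\lambda\), let it be the indicator of \(\{\gamma\le\eta\}\). Each
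\(\chi_\eta\) is a function of \(\omega\cdot\omega'\), and
\(1+\lambda\gamma\approx\lambda\eta\) on its support. Let \(A_\eta\) have the
kernel \(\chi_\eta\mathcal K\). Then
\begin{equation}\label{eq:A-sum}
 A=\Theta_\lambda A\Theta_\lambda=\sum_\eta\Theta_\lambda A_\eta\Theta_\lambda .
\end{equation}

\smallskip\noindent\emph{The pointwise bound.}
From \(k_\nu^2=E^2-\nu^2V\) we get \(\partial_\nu^2k_\nu=-E^2V/k_\nu^3\). On
the support of \(\mathcal K\) we have \(x\ge2x'\) and \(x'\approx\delta'\).
Hence, on the convex hull of \(\Gamma\),
\[
 -\Phi''(\nu)\approx\int_{x'}^x\frac{\mathrm ds}{\lambda s^3}
 \approx\frac1{\lambda\delta'^2}.
\]
Insert Lemma~\ref{lem:legendre}. If \(\omega\cdot\omega'<0\), first use
\(P_\ell(-s)=e^{i\pi\ell}P_\ell(s)\). In either case only a linear function
of \(\nu\) is added to the phase.

The factor \((k_\nu(x)k_\nu(x'))^{-1/2}\) is monotone in \(\nu\) and
comparable to \(\lambda^{-1}(\delta\delta')^{-1/2}\). On the support of
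\(\chi_\eta\), the supremum and the variation of
\(\beta(\nu/\lambda)^2b_\pm\) are \(O((\lambda\eta)^{-1/2})\). By
\eqref{eq:Gamma} and \eqref{eq:vdc}, with \(\kappa=(\lambda\delta'^2)^{-1}\),
\[
 |\chi_\eta\mathcal K|
 \lesssim(\lambda\delta'^2)^{1/2}\cdot\lambda^{-1}(\delta\delta')^{-1/2}
 \cdot(\lambda\eta)^{-1/2}.
\]
Thus
\begin{equation}\label{eq:A-infty}
 \norm{\Theta_\lambda A_\eta\Theta_\lambda}_{L^1\to L^\infty}
 \lesssim\lambda^{-1}(\delta'/\delta)^{1/2}\eta^{-1/2}.
\end{equation}

\smallskip\noindent\emph{The \(L^2\) bound.}
The operator \(A_\eta\) commutes with rotations. By the Funk--Hecke formula,
it acts on \(L^2(\mathrm dx)\otimes\calH_\mu\) through the scalar kernel
\[
 \sum_{\nu\in\Gamma}\beta(\nu/\lambda)^2\,c_{\mu\nu}\,
 \varphi(x/\delta)e_\nu(x)\,\varphi(x'/\delta')\overline{e_\nu(x')},
\]
where
\[
 c_{\mu\nu}=\frac\nu{2\pi}\int_{\Sph}\chi_\eta\,
 P_{\nu-1/2}(\omega\cdot\omega')P_{\mu-1/2}(\omega\cdot\omega')\dd\omega'.
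\]
Because of the factors \(\Theta_\lambda\), only \(\mu\approx\lambda\)
matters. The domain of integration has area \(O(\eta^2)\), so
Lemma~\ref{lem:legendre} gives
\[
 |c_{\mu\nu}|\lesssim\lambda\cdot(\lambda\eta)^{-1}\cdot\eta^2=\eta .
\]
Apply Lemma~\ref{lem:bessel} in the variable \(x\), and its dual in the
variable \(x'\). We obtain
\begin{equation}\label{eq:A-two}
 \norm{\Theta_\lambda A_\eta\Theta_\lambda}_{L^2\to L^2}\lesssim\lambda^{-2}\eta .
\end{equation}

Interpolating between \eqref{eq:A-infty} and \eqref{eq:A-two} gives
\[
 \norm{\Theta_\lambda A_\eta\Theta_\lambda}_{L^{4/3}\to L^4}
 \lesssim\lambda^{-3/2}(\delta'/\delta)^{1/4}\eta^{1/4}.
\]
The sum over \(\eta\le2\) in \eqref{eq:A-sum} is therefore geometric.
\end{proof}

\section{The non-glancing part}\label{sec:ng}

For \(d\in L^2(\R_E\times\Sph)\), define a function \(m=m[d]\) on
\(\R\times Y\) by
\begin{equation}\label{eq:m}
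 \Pi_\nu\hat m(E)=\sum_\delta\one_{\Omega_\delta}(E,\nu)\,
 \varphi(x/\delta)\,e(x;E,\nu)\,\Pi_\nu d(E).
\end{equation}

\begin{proposition}\label{prop:ng}
For \(2<p<\infty\), one has \(\norm{m[d]}_{X_p}\lesssim\norm d_{L^2}\). The
same bound holds if \(e\) is replaced by \(\bar e\).
\end{proposition}

\begin{proof}
The second assertion follows from the first by complex conjugation, since
\(e\) and \(\Omega_\delta\) are even in \(E\).

Fix \(\lambda\), and define \(T_\delta\) by
\(\widehat{T_\delta d}(E)=B_\delta(E)d(E)\). Put \(T=\sum_\delta T_\delta\).
This sum is finite by \eqref{eq:Gamma}, and
\(\beta(\Lambda/\lambda)m[d]=Td\). We abbreviate \(L^p(\R;L^q(Y))\) to
\(L^pL^q\).

\smallskip\noindent\emph{One shell.}
Let \((E,\nu)\in\Omega_\delta\). Suppose that \(a\) is supported in
\([\delta/2,2\delta]\) and that \(|a^{(j)}|\lesssim\delta^{-j}\) for
\(j\le2\). Then
\[
 (ae)''+Qae=(a''+Ja)e+2a'e'.
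\]
By \eqref{eq:e} and \(\delta^{-2}\lesssim\nu\), we get
\(\mode{ae}\lesssim1\). Taking \(a=\varphi(x/\delta)\), and using
\eqref{eq:mode-strichartz} and \eqref{eq:LP}, we find
\begin{equation}\label{eq:diag}
 \norm{T_\delta d}_{L^pL^q}\lesssim\lambda^{\rho-1}\norm d_{L^2},
 \qquad 2<p<\infty .
\end{equation}
By \eqref{eq:k}, we also have
\(\partial_x(\varphi(x/\delta)e)=\nu\delta\,ae\) with another such \(a\),
which depends on the mode. Hence
\begin{equation}\label{eq:diag-x}
 \norm{\partial_xT_\delta d}_{L^pL^q}\lesssim\delta\lambda^\rho\norm d_{L^2}.
\end{equation}

\smallskip\noindent\emph{Two shells.}
Let \(\delta'\le\delta/8\). The time Fourier transform of
\(T_\delta T_{\delta'}^*G\) is \(B_\delta(E)B_{\delta'}(E)^*\hat G(E)\), and
it is supported in \(|E|\le C\lambda\). Use Bernstein's inequality in \(t\),
Plancherel's theorem, Minkowski's inequality and
Proposition~\ref{prop:interaction}. This gives
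\begin{align*}
 \norm{T_\delta T_{\delta'}^*G}_{L^4}
 &\lesssim\lambda^{1/4}\norm{B_\delta(E)B_{\delta'}(E)^*\hat G(E)}_{L^2_EL^4_Y}\\
 &\lesssim\lambda^{-5/4}(\delta'/\delta)^{1/4}
 \norm{\one_{|E|\le C\lambda}\hat G}_{L^2_EL^{4/3}_Y}\\
 &\lesssim\lambda^{-1}(\delta'/\delta)^{1/4}\norm G_{L^{4/3}}.
\end{align*}
The last step uses Minkowski's inequality again, followed by the H\"older
and Hausdorff--Young inequalities. Note that
\(\lambda^{-1}=\lambda^{2(\rho-1)}\) when \(p=4\).

By \eqref{eq:diag}, \(T_\delta T_{\delta'}^*\) maps \(L^{p'}L^{q'}\) to
\(L^pL^q\) with norm \(O(\lambda^{2(\rho-1)})\) for every \(2<p<\infty\).
This range is open, and \(1/q\) and \(\rho\) are affine in \(1/p\).
Interpolation with the bound for \(p=4\) therefore gives a number
\(c=c(p)>0\) such that
\begin{equation}\label{eq:offdiag}
 \norm{T_\delta T_{\delta'}^*}_{L^{p'}L^{q'}\to L^pL^q}
 \lesssim\lambda^{2(\rho-1)}\min(\delta'/\delta,\delta/\delta')^c .
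\end{equation}
This holds for all \(\delta,\delta'\). Comparable shells are covered by
\eqref{eq:diag}, and the case \(\delta\le\delta'/8\) follows by taking
adjoints.

\smallskip\noindent\emph{Summation.}
Put \(G_\delta=\one_{[\delta/2,2\delta]}(x)G\), so that
\(T_\delta^*G=T_\delta^*G_\delta\). By \eqref{eq:offdiag} and Schur's test,
\[
 \norm{T^*G}_{L^2}^2
 =\sum_{\delta,\delta'}\langle T_\delta T_{\delta'}^*G_{\delta'},G_\delta\rangle
 \lesssim\lambda^{2(\rho-1)}\sum_\delta\norm{G_\delta}_{L^{p'}L^{q'}}^2
 \lesssim\lambda^{2(\rho-1)}\norm G_{L^{p'}L^{q'}}^2 .
\]
The last inequality holds because the shells have bounded overlap and
\(p',q'\le2\). Thus
\(\norm{Td}_{L^pL^q}\lesssim\lambda^{\rho-1}\norm d_{L^2}\).

Let \(d_\lambda=\one_{[\lambda/2,2\lambda]}(\Lambda)d\), so that
\(Td=Td_\lambda\). Let \(\mathcal Z\) consist of the identity,
\(\partial_t\), \(\partial_x\) and the three rotation fields. We claim that
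\[
 \norm{ZTd}_{L^pL^q}\lesssim\lambda^\rho\norm{d_\lambda}_{L^2},
 \qquad Z\in\mathcal Z .
\]
For \(\partial_x\), sum \eqref{eq:diag-x} over \(\delta\). The derivative
\(\partial_t\) multiplies \(d_\lambda\) by \(-iE\), which is \(O(\lambda)\) on
the modes that occur. The rotation fields commute with \(T\) and have norm
\(O(\lambda)\) on \(\calH_\nu\). This proves the claim. Finally,
\eqref{eq:LP} and Minkowski's inequality give
\[
 \norm{m[d]}_{X_p}^2
 \lesssim\sum_{Z\in\mathcal Z}\norm{Zm[d]}_{L^pW^{-\rho,q}}^2
 \lesssim\sum_\lambda\norm{d_\lambda}_{L^2}^2\lesssim\norm d_{L^2}^2 .
 \qedhere
\]
\end{proof}

\section{The remaining part}\label{sec:rest}

For \((E,\nu)\in\Omega_{\delta_0}\), put
\[
 \zeta(x)=\vartheta(x/\delta_0)-\vartheta(2x/\delta_*).
\]
For \(x>0\) this equals
\(\sum_\delta\one_{\Omega_\delta}(E,\nu)\varphi(x/\delta)\). Let \(y_0\) be
given by Lemma~\ref{lem:LG} for \(x>0\), and by its reflected version for
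\(x<0\). Define
\[
 z=y-\zeta y_0\quad\text{on }\Omega_{\delta_0},\qquad
 z=y\quad\text{for all other modes}.
\]

\begin{proposition}\label{prop:rest}
For every mode, \(\mode z\lesssim\norm g+\norm y\).
\end{proposition}

\begin{proof}
Put \(N=\norm g+\norm y\). By \eqref{eq:ode}, \(\norm{y''+Qy}\lesssim N\).

First let \((E,\nu)\notin\Omega_{\delta_0}\). Then
\(\nu+|E|\lesssim1+\bigl||E|-\nu\bigr|\). Since \(\nu\ge1/2\), it follows that
\[
 (\nu+|E|)^2\lesssim\nu+|E|+|E^2-\nu^2|\lesssim Q_* .
\]
Lemma~\ref{lem:virial}, with \(b=x_0\), gives \(\mode y\lesssim N\).

Now let \((E,\nu)\in\Omega_{\delta_0}\), so that \(|E|\approx\nu\). Write
\(z=z_1+z_2+z_3\), where
\[
 z_1=\vartheta(2x/\delta_*)y,\qquad z_2=\zeta(y-y_0),\qquad
 z_3=(1-\vartheta(x/\delta_0))y .
\]
The function \(z_3\) is supported in \(|x|\ge\delta_0\), and
\eqref{eq:LG-size} gives \(\mode{z_3}\lesssim N\).

For \(z_2\), we have \(|\zeta^{(j)}|\lesssim|x|^{-j}\), and
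\(x^{-2}\lesssim\nu\) on the support of \(\zeta\). Hence \eqref{eq:LG-error}
gives
\[
 \mode{z_2}\lesssim N+\norm g
 \Bigl(\int_{\delta_*/2}^\infty\frac{\mathrm dx}{x(\nu x^2)^2}\Bigr)^{1/2}
 \lesssim N .
\]

For \(z_1\), the derivatives of the cutoff are supported in
\(\delta_*/2\le|x|\le\delta_*\). There \eqref{eq:LG-size} gives
\[
 \delta_*^{-1}|y'|+\delta_*^{-2}|y|\lesssim\delta_*^{-1/2}\norm g .
\]
Thus \(\norm{z_1''+Qz_1}\lesssim N\). Moreover
\(Q_*\approx\nu^2\sigma^2\approx\nu^2\delta_*^2\), so
\(Q_*^{-1/2}\lesssim\delta_*\). Lemma~\ref{lem:virial}, with \(b=\delta_*\),
yields
\[
 \norm{z_1'}+\nu\delta_*\norm{z_1}\lesssim\delta_*N .
\]
Hence \(\mode{z_1}\lesssim N\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Plancherel's theorem,
\[
 \sum_\nu\int\bigl(\norm g^2+\norm y^2\bigr)\dd E
 =\norm{\calL w}_{L^2}^2+\norm w_{L^2}^2 .
\]
Split each mode as \(y=\zeta y_0+z\), where \(\zeta y_0=0\) outside
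\(\Omega_{\delta_0}\). The terms \(\zeta y_0\) add up to four functions of
the form \eqref{eq:m}, according to the sign of \(x\) and the choice of \(e\)
or \(\bar e\). Their coefficients satisfy
\(\norm d_{L^2}\lesssim\norm{\calL w}_{L^2}\) by Lemma~\ref{lem:LG}, so
Proposition~\ref{prop:ng} bounds them in \(X_p\). The terms \(z\) add up to a
function that is bounded in \(X_p\) by Proposition~\ref{prop:rest} and
\eqref{eq:mode-strichartz}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to combine Theorem~\ref{thm:local} with (A)--(D). The gluing by
local energy estimates is standard; compare \cite{SmithSogge,MMTT}.

We use three consequences of the Hardy and Sobolev inequalities in \(\R^3\).
First, the energy controls \(\norm{u/r}_{L^2}\); for \(\calE_0\) we need this
only in \(r\ge5M/2\). Second, smooth radial cutoffs that are constant for
large \(r\) act boundedly on \(\dot W^{\rho,q'}\) and \(\dot W^{-\rho,q}\).
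Third, for functions supported in a fixed ball these norms are equivalent to
the inhomogeneous ones. The last two facts hold because \(0\le\rho<1\) and
\(1<q'\le2\).

After scaling, we may assume that \(27M^2=1\). Put \(x=r^*(r)-r^*(3M)\).
Then \(-rD\,\Box u=\calL(ru)\), where \(\calL\) has the form \eqref{eq:model}
with
\[
 V=\frac D{r^2},\qquad V_1=\frac{2MD}{r^3}-\frac V4 .
\]
Since \(\mathrm dV/\mathrm dr=-2(r-3M)/r^4\), condition \eqref{eq:barrier}
holds. Choose \(x_0\le1\) so small that \(|x|\le x_0\) implies
\(|r-3M|<0.1M\), and extend \(V\) and \(V_1\) from this interval to \(\T\).

Let \(\chi_{\rm ps}(r)\) be smooth, supported in \(|x|<x_0\) and equal to one
for \(|x|\le x_0/2\). Suppose that \(\Box u=0\) in
\(\R\times\{2.9M<r<3.1M\}\). Theorem~\ref{thm:local}, applied to
\(w=r\chi_{\rm ps}u\), gives
\begin{equation}\label{eq:ps}
 \norm{\chi_{\rm ps}u}_{S_p(\R)}\lesssim\norm u_{LE(\R\times[2.9M,3.1M])},
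 \qquad 2<p<\infty .
\end{equation}
Here \(S_p(\R)\) is the \(S_p\) norm taken over all times. We also fix smooth
cutoffs \(\chi_\infty(r)\) and \(\chi(r)\). The first is zero for \(r\le R\)
and one for \(r\ge2R\). The second is zero for \(r\le2.5M\) and one for
\(r\ge2.6M\).

\begin{lemma}\label{lem:exterior}
If \(\Box u=0\) in the exterior, then for \(2<p\le\infty\)
\[
 \norm{\chi u}_{S_p(\R)}+\norm{[\Box,\chi]u}_{L^2(\R\times\Sigma)}
 \lesssim\calE_0[u]^{1/2}.
\]
\end{lemma}

\begin{proof}
The commutator is bounded by (B), and the case \(p=\infty\) follows from
conservation of \(\calE_0\). For \(p<\infty\), write
\(\chi=\chi_0+\chi_{\rm ps}+\chi_\infty\). The function \(\chi_0\) has
compact support and vanishes near \(r=3M\). Apply \eqref{eq:summed} to
\(\chi_0u\), \eqref{eq:ps} to \(\chi_{\rm ps}u\), and (C) to
\(\chi_\infty u\) in both time directions. All the resulting terms are
bounded by (B) and the conserved energy.
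\end{proof}

\begin{lemma}\label{lem:good}
If \(\Box u=F\) in \(\calM\) and \(F\) is supported in \(r\le2.9M\), then for
\(2<p\le\infty\)
\[
 \norm u_{S_p}\lesssim\calE[u](0)^{1/2}+\norm F_{L^2(\calM)}.
\]
\end{lemma}

\begin{proof}
The case \(p=\infty\) is part of (A). Let \(p<\infty\). As above,
\((1-\chi_{\rm ps}-\chi_\infty)u\) and \(\chi_\infty u\) are bounded by
\eqref{eq:summed} and (C), now combined with (A).

Write \(u=u_1+u_2\), where \(\Box u_1=0\) and the Cauchy data of \(u_1\) are
those of \(u\) multiplied by \(\chi\). Then \(u_1\) extends to the whole
exterior, with \(\calE_0[u_1]\lesssim\calE[u](0)\). So
Lemma~\ref{lem:exterior} bounds \(\chi_{\rm ps}u_1\). In the region
\(2.9M<r<3.1M\), the function \(u_2\) has zero data and zero source. Its
extension by zero to \(t<0\) therefore solves the homogeneous equation there.
Now \eqref{eq:ps} and (A) bound \(\chi_{\rm ps}u_2\).
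\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use a smooth radial cutoff to write \(F=F_1+F_2\), with \(F_1\) supported in
\(r\le2.8M\) and \(F_2\) supported in \(r\ge2.7M\). For \(j=1,2\) we construct
\(v_j\) with zero Cauchy data, such that \(\Box v_j-F_j\) is supported in
\(r\le2.9M\) and
\begin{equation}\label{eq:parametrix}
 \norm{v_j}_{S_p}+\norm{\Box v_j-F_j}_{L^2(\calM)}\lesssim\norm F_{N_{\tilde p}}.
\end{equation}
Then Lemma~\ref{lem:good}, applied to \(u-v_1-v_2\), proves \eqref{eq:main}.

Choose \(0<\tau\le1\) so small that a wave starting in \(r\le2.8M\) stays in
\(r\le2.9M\) for time \(2\tau\). Let \(v^n\) be the forward solution with
source \(\one_{[n\tau,(n+1)\tau)}(\tilde t)F_1\). Let \(\theta\) be smooth,
equal to one on \((-\infty,1]\) and zero on \([2,\infty)\). Put
\[
 v_1=\sum_{n\ge0}\theta(\tilde t/\tau-n)\,v^n .
\]
The error is the sum of the commutator terms
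\([\Box,\theta(\tilde t/\tau-n)]v^n\). Apply (D) to each \(v^n\), with the
exponents \(p\) and \(\infty\). Since \(\tilde p'<2<p\), summation over \(n\)
gives \eqref{eq:parametrix} for \(j=1\).

Let \(U(t)\) be the unitary group of the exterior wave equation on the space
of Cauchy data with norm \(\calE_0^{1/2}\). If \(U(s)h=(v(s),\partial_tv(s))\),
then
\[
 \bigl\langle U(-s)(0,DF_2(s)),h\bigr\rangle
 =\int F_2(s)\,\overline{\chi\,\partial_tv(s)}\,r^2\dd r\dd\omega .
\]
By Lemma~\ref{lem:exterior} with exponent \(\tilde p\), the vector
\(\int_0^\infty U(-s)(0,DF_2(s))\dd s\) has norm
\(O(\norm F_{N_{\tilde p}})\). Apply \(U(t)\) to this vector and use
Lemma~\ref{lem:exterior} again, with exponent \(p\). Since
\(\tilde p'<2<p\), the Christ--Kiselev lemma \cite{CK} allows us to restrict
the integral to \(s<t\) in both of the resulting bounds. Hence the forward
solution \(u_2\) of \(\Box u_2=F_2\), given by
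\[
 (u_2,\partial_tu_2)(t)=-\int_0^tU(t-s)(0,DF_2(s))\dd s,
\]
satisfies
\[
 \norm{\chi u_2}_{S_p}+\norm{[\Box,\chi]u_2}_{L^2(\calM)}
 \lesssim\norm F_{N_{\tilde p}}.
\]
Take \(v_2=\chi u_2\). Then \(\Box v_2-F_2=[\Box,\chi]u_2\) is supported in
\(r\le2.6M\), and \eqref{eq:parametrix} holds for \(j=2\).
\end{proof}

\end{document}
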